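\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newcommand{\oo}{\mathcal O}
\newcommand{\mi}{\widetilde M}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Singular orbits of pseudo-Anosov flows in $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent
\underline{Abstract} -- Barbot and Fenley showed that pseudo-Anosov flows in Seifert and solv manifolds have no singular orbits, and that this can fail if one prong orbits are allowed. We extend both facts to arbitrary closed $3$-manifolds. Without one prongs, a weighted count of the singular orbits is at most a universal multiple of the simplicial volume, plus a term with optimal coefficient coming from the periodic Seifert pieces. With a single one prong orbit no restriction is left. In any closed $3$-manifold, any link of orientation preserving curves, with any degeneracy loci, is realized by closed orbits of a transitive flow whose only other singularity is one orbit with one prong. This determines the prong numbers which occur in Seifert and solv manifolds, and answers questions of Barbot and Fenley. It also shows that every closed $3$-manifold is obtained by Dehn surgery on one closed orbit of a transitive topological Anosov flow.\par}

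\section{Introduction}

This article studies how far the topology of a closed $3$-manifold restricts the singular orbits of the pseudo-Anosov flows in it. As usual, a singular orbit of a pseudo-Anosov flow has $p\ge3$ prongs. When $p=1$ is also allowed we speak of a \emph{one prong pseudo-Anosov flow}. All manifolds are connected.

The starting point is the rigidity theorem of Barbot and Fenley \cite[Theorems A and B]{BF1}. A pseudo-Anosov flow in a Seifert manifold is a geodesic flow up to finite covers, and one in a manifold with virtually solvable fundamental group is a suspension Anosov flow. For Anosov flows this goes back to Ghys, Barbot and Plante \cite{Gh,Ba,Pl}; see also Brunella's work on expansive flows \cite{Br}. The additional content in the pseudo-Anosov case is that there are no singular orbits.

Much has been learned since. The flow in a Seifert piece of the torus decomposition is described in \cite{BF1,BF2}, and there is a virtual finiteness theorem for transitive flows in graph manifolds \cite{BP}. Using Gabai's normal form \cite{Ga}, Li proved that a fixed atoroidal manifold contains only finitely many links of singular orbits \cite{Li}. Gabai and Li proved that a closed hyperbolic manifold carries finitely many pseudo-Anosov flows \cite{GaL}; see also \cite{BC}. These finiteness theorems concern one manifold at a time. The uniform inequalities of Agol and Kuessner \cite{Ag,Ku} bound the Euler characteristic of the guts of a tight lamination by the volume. They do not detect singular orbits, whose guts are solid tori.

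Our first result is a uniform inequality. For a singular orbit $\gamma$ let $p(\gamma)$ be its number of prongs, and let $r(\gamma)$ be the order of the permutation of the prongs given by the first return map. Put
$$\ind(\Phi)\ =\ \sum_{\gamma\ \mathrm{singular}}\frac{p(\gamma)-2}{r(\gamma)}.$$
Every term is at least $1/3$. A Seifert piece $P$ is \emph{periodic} if the fiber of some Seifert fibration of $P$ is freely homotopic to a multiple of a closed orbit, and \emph{free} otherwise. Let $\chi(P)$ be the Euler characteristic of its base orbifold, and let $\|M\|$ be the simplicial volume of $M$.

\head{Theorem A} -- \emph{There is a universal constant $C$ such that every pseudo-Anosov flow $\Phi$ in a closed orientable $3$-manifold $M$ satisfies}
$$\ind(\Phi)\ \le\ C\,\|M\|\ +\ 2\sum_{P\ \mathrm{periodic}}|\chi(P)|.$$
\emph{If $M$ is Seifert fibered or $\pi_1(M)$ is virtually solvable, the right hand side is zero.}
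\medskip

So the absence of singular orbits in the theorem of Barbot and Fenley is the extreme case of an inequality valid in all manifolds. No transitivity is assumed, and non orientable manifolds are handled by their double covers. The coefficient $2$ is optimal, the linear dependence on $\|M\|$ is optimal, and the denominators $r(\gamma)$ cannot be removed (section \ref{sec:index}).

To prove Theorem A we label the vertices of a triangulation by positions in the tree formed by the singular stable leaves. A degree argument shows that every tripod of prongs separates the three vertices of some triangle. We then choose the labels so that few triangles can be separated. Counting branch points by centers of triangles is an idea of Kneser and Dunwoody \cite{Du}, used together with volume in \cite{Ag,DP}. The quantity $\ind(\Phi)$ resembles the index of Gaboriau and Levitt \cite{GL}.

Next we allow one prongs. Barbot and Fenley built one prong flows in certain Seifert manifolds, torus bundles and graph manifolds \cite[Theorems G and H]{BF1}. In any closed orientable manifold, the open books of Colin and Honda \cite{CH} give a flow with at most one orbit with one prong, but the other singular orbits are not prescribed. We show that they can be prescribed completely. The \emph{degeneracy locus} of a closed orbit is the family of parallel curves traced by its unstable half leaves on the boundary of a tubular neighborhood. It determines both $p$ and $r$.

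\head{Theorem B} -- \emph{Let $M$ be any closed $3$-manifold, orientable or not. Let $L\subset M$ be an oriented link, possibly empty, whose components $L_i$ have solid torus neighborhoods. On the boundary of each neighborhood choose a non empty family $d_i$ of parallel essential simple closed curves which are not meridians. Then $M$ carries a transitive one prong pseudo-Anosov flow such that}

\emph{1) each $L_i$ is a closed orbit with degeneracy locus $d_i$;}

\emph{2) there is exactly one singular orbit outside $L$, and it has one prong.}
\medskip

By Theorem A the extra orbit cannot be dispensed with. The two theorems give the complete list of singularities in the manifolds considered by Barbot and Fenley.

\head{Theorem C} -- \emph{Let $M$ be a closed $3$-manifold which is Seifert fibered or has virtually solvable fundamental group. Let $p_1,\dots,p_n$ be positive integers different from $2$, with $n\ge1$. There is a (possibly one prong) pseudo-Anosov flow in $M$ with exactly $n$ singular orbits, having $p_1,\dots,p_n$ prongs, if and only if some $p_i$ equals $1$.}
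\medskip

In \cite[\S4]{BF1} it is asked whether orbits with $p\ge3$ prongs are excluded for one prong flows in Seifert manifolds, and whether such flows always have an Anosov branched cover in a Seifert manifold. By Theorem C the first answer is negative in every Seifert manifold. So is the second, since branching along orbits cannot decrease the number of prongs.

The case where $L$ is empty has consequences for Anosov flows.

\head{Theorem D} -- \emph{1) Every closed $3$-manifold is obtained by integral Dehn surgery on a single closed orbit of a transitive topological Anosov flow. In the orientable case the flow can be taken to be smooth Anosov.}

\emph{2) In a closed orientable $3$-manifold, every homotopy class of nowhere vanishing vector fields contains a transitive one prong pseudo-Anosov flow with exactly one singular orbit.}
\medskip

For Theorem B we present $M$ as a surgery on a closed braid in a sphere bundle over the circle. We then realize this braid, with prescribed twisting, by periodic orbits of a pseudo-Anosov homeomorphism of the sphere. The main point is that monotone horizontal and vertical shears of a pillowcase, which all preserve one cone field, generate the whole framed braid group as a \emph{semigroup} once the corners are forgotten. Such shears come from linked twist maps \cite{BE} and from Thurston's construction \cite{Th}. That a hyperbolic flow can contain all link types was discovered by Ghrist \cite{Gr}, and for pseudo-Anosov braids see Ghrist and Kin \cite{GK}. We do not use their templates.

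\section{Background}\label{sec:back}

We use the definitions of \cite[\S2]{BF1}. In particular the flows are only required to be topologically pseudo-Anosov.

\head{Orbit space}

Let $\Phi$ be a pseudo-Anosov flow in $M$, without one prongs, and let $G=\pi_1(M)$. The orbit space $\oo$ of the lifted flow is a plane, and the projection $\Theta:\mi\to\oo$ is a trivial line bundle \cite{FM}. The group $G$ acts on $\oo$, preserving the stable and unstable foliations. Leaves are properly embedded, and a stable leaf meets an unstable leaf at most once. Stabilizers of points are trivial or infinite cyclic, and in the second case the point is called periodic. A leaf contains at most one periodic point, and an element preserving a leaf fixes a point in it.

The set $S\subset\oo$ of singular points is closed and discrete. The stable leaf of $s\in S$ is a union of $p$ closed rays starting at $s$, the \emph{prongs} at $s$. The $p$ components of its complement are the \emph{sectors} at $s$. If $M$ is orientable, $\Stab(s)$ acts on the sectors as a group of rotations of order $r$.

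\head{Lozenges}

We need the following results of Fenley \cite{Fe1}, recalled in \cite[\S2]{BF1}. An open lozenge contains no singular point. Two points fixed by the same non trivial element are joined by a chain of lozenges. The points joined to a given $\alpha$ by such chains are the vertices of a tree $\mathcal G(\alpha)$, whose edges are the lozenges.

If two distinct stable leaves are not separated in the leaf space, they contain periodic points $\alpha,\beta$. These are joined by a finite chain of lozenges with periodic corners, in which consecutive lozenges share an unstable side. The stable leaves meeting the first lozenge cross the whole chain, from an unstable side at $\alpha$ to an unstable side at $\beta$.

If $S\ne\emptyset$, every subgroup $Z\cong\Z^2$ of $G$ has an element with no fixed point in $\oo$. Indeed, by the proof of \cite[Lemma 5.3]{BF1}, a maximal cyclic subgroup of $Z$ which does not act freely fixes all corners of a $Z$-invariant chain of lozenges. Distinct subgroups give distinct chains, since stabilizers are cyclic. There are at most two such chains \cite[Lemma 5.5]{BF1}.

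\head{Axes}

For stable leaves $x,y$ let $[x,y]$ consist of $x$, $y$ and the leaves separating them. Suppose that $g\in G$ preserves no stable leaf. Then
$$\mathcal A(g)=\{x\ :\ gx\text{ separates }x\text{ from }g^2x\}$$
is non empty. For any $x\in\mathcal A(g)$ it equals $\bigcup_i[g^ix,g^{i+1}x]$, and $g^jx$ separates $g^ix$ from $g^kx$ when $i<j<k$. See \cite{Fe2} and \cite[\S2]{BF1}.

\head{Volume}

By geometrization, the pieces of the torus decomposition of a closed orientable irreducible $M$ are Seifert fibered or hyperbolic. The volumes of the hyperbolic pieces add up to $v_3\|M\|$, where $v_3$ is the volume of the regular ideal tetrahedron \cite{So}. We use the theorem of J{\o}rgensen and Thurston, proved in detail in \cite{KR}. There is a universal $K$ such that every hyperbolic piece $N$ contains a link whose exterior has a triangulation with at most $K\operatorname{Vol}(N)$ tetrahedra. After subdividing and increasing $K$, the triangulation is simplicial.

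\head{Surgery}

Write $\Delta$ for the geometric intersection number in a torus. A Dehn surgery is \emph{integral} if the old and new meridians meet once. Let $\gamma$ be a closed orbit of a (possibly one prong) pseudo-Anosov flow, with a solid torus neighborhood and degeneracy locus $d$. Let $\mu$ be a slope with $p=\Delta(\mu,d)\ge1$. Fried's surgery blows $\gamma$ up to a torus and collapses circles of slope $\mu$; see \cite{Fr} and \cite[\S8]{BF1}. It gives a flow of the same kind in the surgered manifold, unchanged away from $\gamma$. The core is an orbit with $p$ prongs and degeneracy locus $d$. It is regular when $p=2$.

\section{Singular leaves and triangulations}\label{sec:tripod}

In this section and the next, $\Phi$ is a pseudo-Anosov flow in a closed orientable manifold $M$.

\begin{lemma}\label{finite}
Let $B\subset\oo$ be compact. Only finitely many $s\in S$ have two distinct prongs meeting $B$.
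\end{lemma}

\begin{proof}
We start with an observation. Suppose that $x_n,y_n$ lie in a stable leaf $F_n$, that the $F_n$ are distinct, and that $x_n,y_n$ converge to points $x,y$ of one leaf $F$. Then the arcs $x_ny_n\subset F_n$ stay in a compact set. To see this we may assume that all $F_n$ lie in one component of $\oo-F$. Take a compact arc in the boundary of this component with $x,y$ in its interior. It is a side of a closed product rectangle, which contains $x_n$ and $y_n$ for large $n$. The leaf $F_n$ meets the rectangle in a single plaque.

Suppose that the lemma fails. There are distinct $s_n\in S$ and points $x_n\to x$, $y_n\to y$ in distinct prongs at $s_n$. The arc $x_ny_n$ contains $s_n$, which leaves every compact set. So the leaves of $x$ and $y$ are distinct, and they are not separated.

Let $\alpha,\beta$ be their periodic points. For large $n$ the leaf of $s_n$ crosses the chain of lozenges from $\alpha$ to $\beta$ in an arc $x'_ny'_n$, with $x'_n\to\alpha$ and $y'_n\to\beta$. This arc contains no singular point: there is none in the lozenges, and each unstable side lies in a leaf whose only periodic point is a corner. By the observation, the arcs $x_nx'_n$ and $y'_ny_n$ stay in a compact set. The three arcs cover $x_ny_n$, a contradiction.
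\end{proof}

For distinct $s,t\in S$ let $\sigma_s(t)$ be the sector at $s$ which contains the stable leaf of $t$.

\begin{define}
A \emph{label} is a choice $\xi$ of a sector $\xi(s)$ at each $s\in S$, such that for all $s\neq t$
\begin{equation}\label{star}
\xi(s)=\sigma_s(t)\quad\text{or}\quad\xi(t)=\sigma_t(s).
\end{equation}
A point $s$ is a \emph{center} of three labels if they choose three distinct sectors at $s$.
\end{define}

The group $G$ acts on labels. Three labels have at most one center. Indeed, if $s$ is a center and $t\ne s$, then two of the labels differ from $\sigma_s(t)$ at $s$, and by \eqref{star} these two agree at $t$.

A point of $\oo$ outside the singular stable leaves defines a label, by choosing the sectors which contain it. These are the labels of \emph{order} $0$. A sequence of labels $\xi_n$ is \emph{monotone} if for each $s$ the sequence $\xi_n(s)$ changes value at most once. Its pointwise limit is then a label. The labels of order $j+1$ are the limits of monotone sequences of labels of order $j$. Constant sequences are allowed.

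Let $\tau$ be a triangulation of $M$, with lift $\widetilde\tau$ to $\mi$. A \emph{labelling} is a $G$-equivariant assignment of labels of finite order to the vertices of $\widetilde\tau$. A \emph{tripod} $Y$ is a union of three prongs at a point $s\in S$. It \emph{splits} a triangle of $\widetilde\tau$ if the sectors chosen at $s$ by the three vertices lie in distinct components of $\oo-Y$.

\begin{proposition}\label{split}
For any labelling, every tripod splits some triangle.
\end{proposition}

\begin{proof}
Let $Y$ be a tripod at $s$. We use induction on the order of the labels.

\head{Case 1} -- All labels have order $0$.

As $G$ acts freely on $\mi$, which is contractible, there is an equivariant map $F:\mi\to\mi$ such that $\Theta F(v)$ defines the label of each vertex $v$. It is equivariantly homotopic to the identity. Let $H$ be the finite index subgroup of $\Stab(s)$ preserving each prong. Call a simplex \emph{exceptional} if its image under $\Theta F$ meets two prongs of $Y$. The images of the other simplices miss $s$. By Lemma \ref{finite} there are finitely many exceptional simplices modulo $H$.

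Suppose that $Y$ splits no triangle. We redefine $F$ on the interiors of the exceptional simplices, $H$-equivariantly and in order of dimension. No vertex is exceptional. Any two components of $\oo-Y$ are adjacent, so we can send each exceptional edge to a path whose projection meets at most one prong of $Y$. Now all edges have this property.

In any triangle, two vertices project to the same component $U$ of $\oo-Y$, so each edge has an endpoint projecting to $U$. An edge leaving $U$ meets one of the two prongs bounding $U$, and therefore misses the third. Hence the boundary of the triangle projects to a null homotopic loop in $\oo-\{s\}$. Since $(\oo-\{s\})\times\R$ is aspherical, we can extend over the exceptional triangles and tetrahedra avoiding $\Theta^{-1}(s)$.

The new map descends to a map of $\mi/H$ which is not surjective. It is homotopic to the map induced by $F$ through a compactly supported homotopy, so it is properly homotopic to the identity. A proper map of degree one is surjective, and this is a contradiction.

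\head{Case 2} -- All labels have order $j+1$.

Choose a monotone sequence for one vertex in each $G$-orbit. This writes the labelling as a limit of labellings of order $j$, monotone at each vertex. By induction, for the $n$-th labelling some translate $g_nY$ splits one of finitely many fixed triangles. After passing to a subsequence it is always the same triangle, with labels $\xi_n,\eta_n,\zeta_n$.

At the point $g_ns$, each of these labels agrees with the first term or with the limit of its sequence. So $g_ns$ is the center of one of eight fixed triples. Hence $g_nY$ is constant along a further subsequence, and this tripod splits the triangle for the limit labelling. Translating back proves the proposition.
\end{proof}

\section{Singular orbits and the torus decomposition}\label{sec:index}

We now choose labellings in which few triangles have a center. We first need labels which are invariant under small subgroups.

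\begin{lemma}\label{invariant}
Suppose that $S\neq\emptyset$.
\begin{enumerate}
\item To each $g\in G$ with no fixed point in $\oo$ one can associate a label $\xi_g$ of order $2$, so that $f\xi_g=\xi_{fgf^{-1}}$ for all $f\in G$.
\item Every subgroup $\Z^2$ of $G$ fixes a label of finite order.
\item Every cyclic subgroup of $G$ has a finite orbit of labels of finite order.
\end{enumerate}
\end{lemma}

\begin{proof}
A regular stable leaf defines a label of order $0$. For a sector $\sigma$ at $s$, let $\eta_{s,\sigma}$ choose $\sigma$ at $s$ and $\sigma_t(s)$ at every $t\ne s$. This label has order $1$. Indeed, approach $s$ monotonically along the unstable ray in $\sigma$, avoiding the countably many singular stable leaves. Each of these leaves is crossed at most once.

(1) Take $x\in\mathcal A(g)$ and put $x_n=g^nx$. Let $\eta_n$ be the label of $x_n$ if this leaf is regular. If it contains a singular point $s$, let $\eta_n=\eta_{s,\sigma}$, where $\sigma$ contains $x_{n+1}$.

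The sequence $\eta_n$ is monotone. To see this, first let $t\in S$ lie in no $x_n$, and let $i<j<k$. If $x_j$ were in a sector at $t$ containing neither $x_i$ nor $x_k$, it would not separate them. So $\eta_j(t)$ equals $\eta_i(t)$ or $\eta_k(t)$, which means that there is at most one change. If $t\in x_j$, then $\eta_n(t)$ is constant for $n<j$ and for $n\ge j$.

Let $\xi_g$ be the limit. Thus $\xi_g(t)$ is the sector containing $g^nx$ for all large $n$. A sector containing two leaves contains the leaves separating them, and any other $x'\in\mathcal A(g)$ lies in some $[g^ix,g^{i+1}x]$. So $\xi_g$ does not depend on $x$, which gives the equivariance.

(2) Use $\xi_g$, where $g$ is an element of the subgroup with no fixed point.

(3) If the generator $g$ has no fixed point, use $\xi_g$. Otherwise $g$ preserves a stable leaf. Use the label of this leaf if it is regular, and a label $\eta_{s,\sigma}$ if it is singular.
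\end{proof}

For a finite set $Q$ of labels write $Q(s)=\{\xi(s):\xi\in Q\}$. Call $s$ a \emph{center} of $Q$ if $|Q(s)|\ge3$.

\begin{lemma}\label{cyclic}
A finite orbit $Q$ of labels under a cyclic subgroup of $G$ has at most one center.
\end{lemma}

\begin{proof}
The set of centers is finite and invariant under the subgroup. Suppose that it has at least two elements. Choose a center $s$ and a sector $\sigma$ at $s$ containing as many centers as possible. Then $\sigma$ contains all centers other than $s$, because for a center $t\neq s$ outside $\sigma$ the sector $\sigma_t(s)$ would contain more.

Take $\xi,\xi'\in Q$ with $\xi(s),\xi'(s),\sigma$ distinct, and write $\xi'=f\xi$ with $f$ in the subgroup. The sector $f\sigma$ contains all centers other than $fs$, and $\xi'(fs)\ne f\sigma$. If $fs\ne s$, then $\xi'$ violates \eqref{star} for the pair $s,fs$. So $fs=s$ and $f\sigma=\sigma$. As $f$ acts by a rotation, it fixes every sector at $s$. This gives $\xi'(s)=\xi(s)$, a contradiction.
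\end{proof}

A \emph{cell} is either a set of at most three labels, given weight $1$, or an orbit of at most $n$ labels under a cyclic subgroup, given weight $1-2/n$, where $n\ge2$. In both cases it has at most one center.

\begin{proposition}\label{count}
Consider a labelling and cells $Q_1,\dots,Q_m$. Suppose that whenever the labels of a triangle have a center, they lie in a translate of some $Q_i$. Then $\ind(\Phi)$ is at most the sum of the weights of those $Q_i$ which have a center.
\end{proposition}

\begin{proof}
Fix $s\in S$, with $p$ prongs and rotation order $r$. Let $\mathcal N$ be the collection of distinct sets $(fQ_i)(s)$ with at least three elements, where $f\in G$.

Number the prongs $0,\dots,p-1$ cyclically, and give the number $j$ to the sector following prong $j$. For $1\le j\le p-2$ let $Y_j$ be the tripod with prongs $0,j,j+1$. A set $A$ of sectors meets all three components of $\oo-Y_j$ exactly when $j\in A$ and $\min A<j<\max A$. For $A\in\mathcal N$ this happens for $|A|-2$ values of $j$. Proposition \ref{split} therefore gives
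\begin{equation}\label{sum}
p-2\ \le\ \sum_{A\in\mathcal N}(|A|-2).
\end{equation}

A cell $Q_i$ contributes only if its center lies in $Gs$. In that case its translates with center $s$ form one orbit under $\Stab(s)$. A cell of the first kind gives at most $r$ sets, and contributes at most $r$. For a cell of the second kind, the cyclic subgroup fixes the center by Lemma \ref{cyclic}. So each corresponding set of sectors is an orbit of a rotation of some order $k\le n$. There are $r/k$ such sets, and they contribute at most $r(k-2)/k\le r(1-2/n)$.

Now divide \eqref{sum} by $r$ and sum over the $G$-orbits in $S$.
\end{proof}

\begin{proof}[Proof of Theorem A]
There are two cases.

\head{Case 1} -- $M$ is Seifert fibered.

Let $h$ represent the fiber of any Seifert fibration. Suppose that $h$ fixes $\alpha\in\oo$. Since $\langle h\rangle$ is normal, $h$ fixes every point of $G\alpha$, and so $G$ acts on the tree $\mathcal G(\alpha)$. The stabilizers of vertices are cyclic, so the Mayer--Vietoris sequence gives $H_3(G;\R)=0$. This is impossible, as $M$ is closed, orientable and aspherical. Hence $M$ is a free piece, and the right hand side in Theorem A is zero.

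If $S\ne\emptyset$, the pair $\{\xi_h,\xi_{h^{-1}}\}$ is $G$-invariant. Take a labelling with values in this pair. No triangle is split, contrary to Proposition \ref{split}. So $\ind(\Phi)=0$.

\head{Case 2} -- $M$ is not Seifert fibered.

We may assume that $S\ne\emptyset$. Thicken each torus $T$ of the decomposition to a collar $T\times I$, and regard the pieces as the components of the complement. By Lemma \ref{invariant} we can assign equivariantly one label to each lift of a collar. All vertices in that closed lift will receive this label. So no triangle in a collar has a center, however the collar is triangulated.

\smallskip\noindent\underline{Hyperbolic pieces.}
Triangulate the exteriors of the links of section \ref{sec:back}, using $t\le Kv_3\|M\|$ tetrahedra in total. The remainder of these pieces consists of at most $4t$ solid tori, over which we extend the triangulation in any way.

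A lift of a solid torus has cyclic stabilizer. Label its vertices equivariantly by elements of a finite orbit given by Lemma \ref{invariant}. This orbit is a cell of weight less than $1$. Label the remaining vertices in any equivariant way. Each of the at most $4t$ triangles of the link exteriors gives a cell of weight $1$. The total weight so far is at most $8Kv_3\|M\|$.

\smallskip\noindent\underline{Seifert pieces.}
Let $P$ be such a piece, with base $B$. Then $B$ has non empty boundary, and its only singular points are cone points. The boundary planes of a lift $\widetilde P$ already have labels, and they correspond to the boundary lines of the universal cover $\widetilde B$. If $\chi(P)=0$ there are only two planes. We then use their two labels throughout $\widetilde P$, and no triangle has a center.

Suppose that $\chi(P)<0$. Choose a graph in $B$ whose complement is a collar of $\partial B$, with a vertex of valence one at each cone point and $u$ other vertices, all of valence three. If the cone points have orders $n_j$, then
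\begin{equation}\label{euler}
2|\chi(P)|\ =\ u+\sum_j\Big(1-\frac2{n_j}\Big).
\end{equation}
The graph lifts to a tree in $\widetilde B$. Each complementary region contains one boundary line and inherits its label. The labels of the regions around a vertex of the tree form a cell. It has weight $1$ over a vertex of valence three, and weight $1-2/n_j$ over a cone point.

Triangulate $P$ finely. Give each vertex of $\widetilde P$, equivariantly, the label of a region whose closure contains its projection. Every point of $\widetilde B$ has a neighborhood meeting only the closures of regions around one vertex of the tree. So if the triangulation is fine enough, the labels of each triangle lie in one of our cells. By \eqref{euler}, representatives of these cells modulo $\pi_1(P)$ have total weight $2|\chi(P)|$.

The fiber of $P$ preserves every boundary plane of $\widetilde P$. Hence it fixes all these labels, and it fixes the center of any of these cells which has one. So none of them has a center if $P$ is free.

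Extend the triangulation over the collars. Proposition \ref{count} now gives the inequality with $C=8Kv_3$. If $G$ is virtually solvable, there are no hyperbolic pieces and no pieces with $\chi(P)<0$, so the right hand side is zero.
\end{proof}

\head{Remarks} -- 1) The coefficient $2$ is optimal. The first family of \cite[\S8]{BF1} consists of flows in graph manifolds with two singular orbits, each with $p=n$ and $r=1$. There is one periodic piece, whose base retracts to a graph with two vertices and $n$ edges. Both sides of the inequality equal $2(n-2)$.

2) Linear growth in $\|M\|$ occurs. Take a suspension flow in a closed hyperbolic manifold with first Betti number at least $2$, and a primitive cohomology class vanishing on a singular orbit. The associated cyclic cover of degree $n$ has at least $n$ singular orbits and $n$ times the volume.

3) The denominators are needed. Long Dehn surgeries on a singular orbit of the same flow give hyperbolic manifolds of bounded volume in which $p$ is arbitrarily large.

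\section{Pseudo-Anosov homeomorphisms of the sphere with prescribed braids}\label{sec:sphere}

Let $F'$ be a sphere with $n\ge1$ holes, and choose $2k_i$ points, called \emph{marks}, in its $i$-th boundary circle, where $k_i\ge1$. Let $\varphi$ be a homeomorphism of $F'$ preserving the set of marks. It may reverse the orientation. We assume that the first return of $\varphi$ to each boundary circle preserves its orientation and shifts its marks by a half turn.

\begin{proposition}\label{sphere}
There is a pseudo-Anosov homeomorphism $f$ of the sphere, with an invariant set $X$ of $n$ points, such that:
\begin{enumerate}
\item the blow up of $f$ at $X$, with the unstable prongs as marks, is conjugate to a homeomorphism isotopic to $\varphi$ relative to the marks;
\item the singular points of $f$ outside $X$ all have one prong, and they form a single orbit of even period.
\end{enumerate}
\end{proposition}

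The proof occupies this section.

\head{The flat surface}

Let $P=(\R^2/\Z^2)/\pm1$ be the pillowcase. A point of cone angle $\pi$ is called a \emph{pole}, so the four corners of $P$ are poles. Choose rational numbers $0<a_1<\dots<a_n<1/2$. Let $D_i$ be small squares of equal size, with sides parallel to the axes and centers $(a_i,a_i)$.

If $k_i=1$ let $x_i$ be the center of $D_i$. If $k_i>1$, cut a slit along the diagonal $x=y$ inside $D_i$, symmetric about the center. All slits have the same length and rational endpoints. Divide each side of the slit into $k_i-1$ equal segments, and fold each segment at its midpoint. The midpoints become poles. The endpoints of the segments become one point $x_i$, of angle $4\pi+2(k_i-2)\pi=2k_i\pi$.

The result is a flat sphere $\Sigma$ with transition maps $z\mapsto\pm z+c$. Its set $Z$ of poles has even cardinality. Put $X=\{x_1,\dots,x_n\}$.

\begin{define}
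A homeomorphism $f$ of $\Sigma$ is \emph{non negative} if it preserves $X$ and $Z$, is affine near these points, is a diffeomorphism elsewhere, and its derivative is everywhere, up to sign, a matrix with non negative entries and determinant $\pm1$. It is \emph{positive} if in addition the entries never vanish.
\end{define}

A composition of non negative maps is non negative, and it is positive if one of the factors is.

Let $F$ be obtained from $\Sigma$ by replacing each $x_i$ with its circle of directions. This circle contains $2k_i$ disjoint closed arcs of directions $(v_1,v_2)$ with $v_1v_2\ge0$. We take their midpoints as marks. A non negative map $f$ extends to $F$ and sends distinct arcs into distinct arcs. Sliding the images of the marks inside the arcs defines a class $[f]$ in the mapping class group of $F$ relative to the marks, and $[fg]=[f][g]$. The poles are \emph{not} marked: isotopies are free to move them.

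\begin{lemma}\label{positive}
A positive map $f$ is pseudo-Anosov. It has one prong at each pole, one unstable prong in each of the $2k_i$ arcs at $x_i$, and no other singular points.
\end{lemma}

\begin{proof}
Lift $f$ to a map $\hat f$ of the double cover branched over $Z$. All cone angles there are at least $2\pi$. We show that $\hat f$ is expansive.

The derivatives range, up to sign, over a compact set of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with positive entries. Such a matrix sends the non zero vectors of the closed first quadrant into the open one. There it multiplies $v_1v_2$ by at least $ad+bc>|ad-bc|=1$. So vectors with $v_1v_2\ge0$ grow exponentially in forward time. In the same way vectors with $v_1v_2\le0$ grow exponentially in backward time.

Suppose that the orbits of two distinct points stay $\delta$-close for all time, with $\delta$ small. Then so do suitable lifts to the universal cover. Assume that at some time the geodesic between them has no cone point in its interior. It is then a straight segment. Its forward or its backward images have unbounded length and are transverse to both the horizontal and the vertical foliation. Such an arc minimizes both transverse measures among paths with the same endpoints. So the distance between its endpoints is at least its length divided by $\sqrt2$, a contradiction.

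Hence both orbits stay $\delta$-close to the cone points for all time. The return maps there are affine and hyperbolic, so both points are cone points. This is impossible for small $\delta$.

By the theorem of Hiraide and Lewowicz \cite{Hi,Le}, an expansive homeomorphism of a closed orientable surface is conjugate to an Anosov map or to a pseudo-Anosov map without one prongs. At a cone point of angle $m\pi$, the local unstable set consists of $m$ rays in the expanding eigendirection, one in each arc with $v_1v_2\ge0$. These points account for the whole Euler characteristic, so there are no other singularities.

The deck involution commutes with $\hat f$. It therefore preserves both foliations, and their transverse measures, which are unique up to scale. They descend to $\Sigma$, with one prong at each pole.
\end{proof}

\head{Shears}

Let $\psi:[0,1/2]\to\R$ be smooth, equal to $0$ near $0$, equal to an integer near $1/2$, and constant on the projection of each $D_i$. Extend it to an odd map $\R/\Z\to\R/\Z$. The \emph{shears}
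$$H_\psi(x,y)=(x+\psi(y),\,y),\qquad V_\psi(x,y)=(x,\,y+\psi(x))$$
descend to $P$ and are the identity near the corners. We call them \emph{monotone} if $\psi$ is non decreasing. Their derivatives then have non negative entries. The values $\psi(a_i)$ of a monotone shear can be prescribed arbitrarily modulo $1$.

Let $\mathcal B$ be the group of homeomorphisms of $P$ which permute the squares $D_i$ by translations, modulo isotopies which are constant on the squares. Again the corners are not marked. The next lemma is the main step.

\begin{lemma}\label{shears}
Every element of $\mathcal B$ is represented by a composition of monotone shears.
\end{lemma}

\begin{proof}
The classes so represented form a semigroup $\mathcal B^+$. It is enough to show that it contains a set of generators together with their inverses.

For $1\le i<n$ take $b$ between the projections of $D_i$ and $D_{i+1}$. The circles $y=b$ and $x=b$ are isotopic in the complement of the squares. Indeed, the union of the squares and the diagonal segments between them has a disc as complement, and each circle crosses this union once, at $(b,b)$. If $\psi$ increases from $0$ to $1$ near $b$, then $H_\psi$ and $V_\psi$ are Dehn twists along these circles, with opposite signs. So the twist $T_i$ along this curve and its inverse both lie in $\mathcal B^+$. Put $T_0=T_n=1$.

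Next let $e=a_{i+1}-a_i<1/2$. We describe a function by four values: its value up to $a_{i-1}$ (near $0$ if $i=1$), at $a_i$, at $a_{i+1}$, and from $a_{i+2}$ on (near $1/2$ if $i=n-1$). Consider
$$\psi_0=(0,e,-e,0),\quad \psi=(0,e,1-e,1),\quad \rho_0=(0,-e,e,0),\quad \rho=(0,1-e,1+e,2).$$
Scaling $\psi_0$ and then $\rho_0$ from zero gives an isotopy from the identity to $V_{\rho_0}H_{\psi_0}$. It translates $D_i$ to the right and then up, translates $D_{i+1}$ to the left and then down, and fixes the other squares. So $V_{\rho_0}H_{\psi_0}$ represents the standard braid generator $\beta_i$.

The functions $\psi$ and $\rho$ can be taken non decreasing, and
$$V_\rho H_\psi\ =\ V_{\rho-\rho_0}\,(V_{\rho_0}H_{\psi_0})\,H_{\psi-\psi_0}.$$
The functions $\rho-\rho_0$ and $\psi-\psi_0$ take integer values at all $a_j$. So the two outer factors represent products of the $T_j^{\pm1}$, and their inverses lie in $\mathcal B^+$. Hence $\beta_i\in\mathcal B^+$. Exchanging the roles of $x$ and $y$ gives $\beta_i^{-1}\in\mathcal B^+$.

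The group $\mathcal B$ is generated by the $\beta_i$ and the twists $t_i$ along the curves $\partial D_i$. With suitable sign conventions,
$$T_i=(\beta_1\cdots\beta_{i-1})^i\,t_1\cdots t_i\qquad(1\le i\le n).$$
So the $\beta_i$ and $T_i$ already generate $\mathcal B$.
\end{proof}

Let $R(x,y)=(y,x)$. The slits and their foldings are invariant under $R$ and under the half turn of each square. Consider a composition of monotone shears and $R$ which permutes the squares by isometries with linear parts $\pm I$ or $\pm R$, respecting the numbers $k_i$. It induces a non negative map of $\Sigma$.

The surface $F$ is obtained from $P-\bigcup\operatorname{int}D_i$ by adding collars. So Lemma \ref{shears} has the following consequence.

\head{Conclusion} -- Every orientation preserving mapping class of $F$ which fixes all marks equals $[g]$, for a non negative map $g$ which fixes every pole.

\head{Permuting the poles}

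\begin{lemma}\label{poles}
Every permutation of $Z$ is induced by an orientation preserving positive map $h$ such that $[h]$ fixes all marks.
\end{lemma}

\begin{proof}
All our data are rational, so $\Sigma$ is tiled by equal squares with $X\cup Z$ among the vertices. The horizontal and vertical cylinders thus have rational moduli. As in \cite{Th}, twisting in them gives affine maps with derivatives $\left(\begin{smallmatrix}1&q\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\q&1\end{smallmatrix}\right)$, for some $q>0$. They are the identity on the boundaries of the cylinders. Their product $A$ is positive and fixes all poles, and $[A]$ fixes all marks.

Let $e$ be a straight segment joining two distinct poles, with interior disjoint from $X\cup Z$. The nearby parallel geodesics are closed, of length $2|e|$, and together with $e$ they fill a disc. Slide each of them along itself, by an amount which decreases from $|e|$ near $e$ to $0$ near the boundary of the disc. This half twist $g_e$ exchanges the two poles, is an isometry near them, and is the identity near the other points of $X\cup Z$.

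Up to sign, $Dg_e$ is a transvection along $e$. Let $e$ have direction $(\alpha,\beta)$ in an eigenbasis of $DA$, with the expanding vector first. The upper left entry of $Dg_e$ is then $1+c\,\alpha\beta$, where $c$ is a bounded function of constant sign. Choose the direction of sliding so that $c\,\alpha\beta\ge0$. If $\lambda>1$ is the leading eigenvalue of $DA$ and $\Pi$ the projection to its eigenline, then uniformly
$$\lambda^{-2N}D(A^Ng_eA^N)\ =\ \pm\big(c'\,\Pi+o(1)\big),\qquad c'\ge1 .$$
The entries of $\Pi$ in the standard basis are positive. So $A^Ng_eA^N$ is positive for large $N$. (Composing with high powers in this way is a device used in \cite{BGHP}.)

The corners are joined to each other by the edges of the pillowcase. Each pole in a slit is joined by a straight segment to $(0,1/2)$ or to $(1/2,0)$, because all slits lie in the diagonal. So the transpositions we have realized generate all permutations of $Z$.
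\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere}]
Monotone shears can turn one square $D_i$ by a half turn while fixing the other squares. First move its center horizontally to $(-a_i,a_i)$, which is the point $(a_i,-a_i)$ of $P$. Then move it vertically back to $(a_i,a_i)$.

Combine these maps with Lemma \ref{shears}, and with $R$ if $\varphi$ reverses the orientation. In that case all boundary circles have even period under $\varphi$. We get a non negative map $g_0$ with the same orientation behavior as $\varphi$ and the same permutation of the $n$ holes, whose first return to each square is a half turn.

For each cycle of holes, match the marks in one circle of $F'$ with those in the corresponding circle of $F$, respecting the cyclic order. Transport this matching around the cycle by $\varphi$ and $[g_0]$. It closes up because both first returns are half turns, and it respects the cyclic order in every circle. So it extends to an orientation preserving homeomorphism $F'\to F$. Under this identification $\varphi$ and $[g_0]$ act in the same way on the marks.

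By Lemma \ref{poles}, choose $h$ so that $g_0h$ permutes $Z$ cyclically. The class $\varphi\,[g_0h]^{-1}$ preserves the orientation and fixes all marks. So it equals $[g]$, for a non negative $g$ fixing every pole. The map $f=gg_0h$ is positive, permutes $Z$ cyclically, and satisfies $[f]=\varphi$.

Now apply Lemma \ref{positive}. Sliding each mark to the unstable direction in its arc gives (1), and (2) holds because $|Z|$ is even.
\end{proof}

\section{One prong pseudo-Anosov flows in arbitrary $3$-manifolds}\label{sec:flows}

The next lemma is an adaptation of Alexander's braiding argument \cite{Al} which includes the non orientable case.

\begin{lemma}\label{braid}
Let $L'$ be an oriented link in a closed $3$-manifold $M'$, whose components have solid torus neighborhoods. There is a link $J\subset M'-L'$ and an integral surgery on $J$ giving a sphere bundle over the circle, in which $L'$ is positively transverse to the fibers and the cores of the surgery are transverse to the fibers.
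\end{lemma}

\begin{proof}
Let $N$ be an annulus if $M'$ is orientable, and a M\"obius band otherwise. Let $\theta:N\to S^1$ be its fibration by intervals, and put $U=S^1\times N$. Filling $\partial U$ along the curves $S^1\times\{*\}$ gives a sphere bundle $W$, with projection extending $\theta$. Filling along the curves in $\{*\}\times\partial N$ gives a manifold $W'$. The two slopes meet once.

By the theorems of Lickorish and Wallace \cite{Lc1,Wa} and of Lickorish \cite{Lc2}, integral surgery on a link turns $M'$ into $W$, and hence also into $W'$. We take this link disjoint from $L'$. Let $\Lambda\subset W'$ consist of $L'$ and the cores of the surgery, oriented in any way. It is enough to isotope $\Lambda$ in $W'$ to a link in $U$ along which $\theta$ increases. We then add the cores of $W'-U$ to the surgery link and pass to $W$.

Move $\Lambda$ into the interior of $U$, which is an interval bundle over a torus with coordinates $(\phi,\theta)$. Arrange that its projection is a polygonal diagram whose edges are horizontal ($\theta$ constant) or vertical ($\phi$ constant). Using fine staircases, we may assume that the vertical edges are short, have distinct values of $\phi$, and contain at most one crossing each. We may also assume that every component has a vertical edge.

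Consider a vertical edge along which $\theta$ decreases, at $\phi=\phi_0$. As it has at most one crossing, it can be pushed along the interval fibers to $\partial U$ on one side, without meeting the rest of $\Lambda$. It then lies in a circle of $\{\phi_0\}\times\partial N$. Push it across the filling disc to the complementary arc of that circle, along which $\theta$ increases, and then slightly into $U$.

These moves have disjoint supports, because the values $\phi_0$ are distinct. Afterwards $\theta$ is non decreasing and non constant along each component. A small perturbation makes it strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $d_i$ consist of $k_i$ curves of slope $\delta_i$. Choose a slope $\nu_i$ with $\Delta(\nu_i,\delta_i)=2$. Let $M'$ be obtained by surgery on $L$ along the slopes $\nu_i$, with cores $L'_i$. Orient $\delta_i$ so that it is a positive multiple of $L_i$ in the old solid torus. Orient $L'_i$ so that $\delta_i$ is a positive multiple of it in the new one.

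Apply Lemma \ref{braid}. The exterior $E$ of $L\cup J$ in $M$ fibers over the circle, with fiber a sphere with holes $F'$. The boundary slope of $F'$ is $\nu_i$ at $L_i$. At a component $J_j$ of $J$ it is a slope $\nu_j$ meeting the meridian $\mu_j$ once. There we let $d_j$ consist of two curves of slope $2\mu_j+\nu_j$. Thus $\Delta(\mu_j,d_j)=2$.

Make all the curves of $d_i$ and $d_j$ transverse to the fibers, and choose a monodromy $\varphi$ preserving their intersections with $F'$. Take these points as marks. Each of these curves meets each boundary circle of $F'$ in its torus exactly twice. So every circle has an even number of marks, and the first return of $\varphi$ shifts them by a half turn. It preserves the orientation of the circle because $\partial E$ consists of tori.

Let $f$ be given by Proposition \ref{sphere}. Its suspension is a transitive one prong pseudo-Anosov flow. The exterior of the orbits through $X$ is $E$, and their degeneracy loci are the $d_i$ and $d_j$. There is exactly one singular orbit in the interior of $E$, and it has one prong.

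Perform Fried's surgery on the orbits through $X$, along the meridians of $L\cup J$ in $M$. This gives a transitive flow in $M$. Each $J_j$ has two prongs, and so it is regular. Each $L_i$ has degeneracy locus $d_i$, and it has the required direction by our choice of orientations.
\end{proof}

\begin{proof}[Proof of Theorem C]
If no $p_i$ equals $1$, Theorem A in $M$ or in its orientation cover shows that there is no such flow. If $p_1=1$, apply Theorem B to a link $L_2\cup\dots\cup L_n$ in a ball, with $d_i$ a single curve meeting the meridian $p_i$ times.
\end{proof}

\begin{proof}[Proof of Theorem D]
1) Apply Theorem B with $L$ empty. The singular orbit comes from an orbit of $f$ of even period, so it has a solid torus neighborhood. Its degeneracy locus is one curve $d$, meeting the meridian $\mu$ once. The slope $2\mu+d$ meets $d$ twice and $\mu$ once. Fried's surgery along it gives a transitive flow with no singular orbit, and the inverse surgery is integral. In the orientable case this flow is topologically equivalent to a smooth Anosov flow, by Shannon's theorem \cite{Sh}.

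2) Orient $M$. By the theorem of Lutz and Martinet, every homotopy class of cooriented plane fields contains an overtwisted contact structure. By Etnyre's theorem \cite{Et}, this structure is supported by an open book with planar pages. So the given class contains a vector field which is positively transverse to the interiors of the pages and positively tangent to the binding. All vector fields with these two properties are homotopic, by linear interpolation.

Run the proof of Theorem B with $L$ empty and $J$ the binding. Orient $\mu_j$ positively across the pages and $\nu_j$ as the boundary of a page. The resulting flow crosses the pages positively. It runs along $J_j$ in the direction of $2\mu_j+\nu_j$, which is the positive direction. So it lies in the given class.
\end{proof}

\section{Questions and comments}

\noindent 1) The constant in Theorem A.

We have not determined the best value of $C$. Ours comes from triangulations of thick parts, and is presumably far too large. One would also like to know which prong numbers allowed by the inequality occur in a given hyperbolic manifold. This contains the existence problem for pseudo-Anosov flows.

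\medskip\noindent 2) The extra orbit.

Theorem B does not control the knot type of the extra orbit. Some restriction is unavoidable: after Fried's surgery this orbit belongs to a pseudo-Anosov flow in another manifold, so it cannot be an unknot in a ball which misses $L$. Which knots in $S^3$ are the only singular orbit of a one prong pseudo-Anosov flow?

\medskip\noindent 3) Other data.

We have not treated orientation reversing components of $L$, where Dehn surgery is unavailable. Nor have we prescribed the link of Theorem B and the homotopy class of Theorem D at the same time.

\end{document}
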